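\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\DD}{\mathbb D}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\E}{\mathsf E}
\newcommand{\T}{\mathsf T}
\newcommand{\Eh}{\mathsf E_{\mathrm{hol}}}
\newcommand{\ee}{\mathbf e}
\newcommand{\Xt}{\widetilde X}
\newcommand{\Xh}{\widehat X}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\RHom}{RHom}
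\DeclareMathOperator{\MS}{SS}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\fib}{fib}

\title[Betti structures over arbitrary rings]{Betti structures of holonomic $\cD$-modules\\ over arbitrary coefficient rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14F10, 32C38, 32S60, 34M40}
\keywords{Holonomic $\cD$-module, Betti structure, Stokes structure, enhanced sheaf}

\begin{document}

\begin{abstract}
We study the topological counterpart of irregular holonomic $\cD$-modules with coefficients in an arbitrary commutative ring. We prove that it is stable under the push-forward by any proper holomorphic map and under the other standard functors. In particular, integral Betti structures are functorial, and so are their reductions modulo any integer. The proof does not use $\cD$-modules.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

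\section{Introduction}

In this paper, we extend the functoriality of Betti structures of holonomic $\cD$-modules from subfields of $\CC$ to arbitrary coefficient rings. In the regular singular case the choice of coefficients causes no difficulty. Constructible complexes make sense over $\ZZ$ or $\mathbb F_p$, and stratification theory shows that the standard functors preserve them.

For irregular singularities, T.~Mochizuki \cite{Mo-Betti} introduced Betti structures over a subfield of $\CC$. He proved that they are preserved by projective push-forward, duality and localization, and by the six operations in the algebraic case. A.~D'Agnolo and M.~Kashiwara \cite{DK-RH} embedded holonomic $\cD$-modules into enhanced ind-sheaves, and the image was described by Mochizuki \cite{Mo-curve} and Y.~Ito \cite{Ito}. T.~Kuwagaki \cite{Ku} constructed the operations, including proper push-forward, for his irregular constructible sheaves, again over a subfield of $\CC$.

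The restriction on the coefficients matters for the push-forward. In \cite{Mo-Betti}, its Stokes structure is supplied by the underlying $\cD$-module, through the resolution of turning points of Kedlaya and Mochizuki \cite{Ke2,Mo-wild}, and is then shown to be rational. Over $\mathbb F_p$ there is no underlying $\cD$-module. Over $\ZZ$, the $\cD$-module sees neither the torsion nor the existence of integral splittings. We shall construct the irregular values of a push-forward, the resolution of its turning points, and its Stokes structure directly.

\subsection{Good $R$-structure}

The local system of a good meromorphic flat bundle decomposes on small sectors as $\bigoplus L_a$, where $a$ runs through the irregular values, and the transition maps are triangular. Over a subfield, the existence of such decompositions is the same as a good structure in the sense of \cite{Mo-Betti}. Over $\ZZ$ it is more than a lattice in a good $\QQ$-structure. For example, in rank two, the lattice has to be the direct sum of its intersections with the subdominant lines on the two sides of a Stokes direction.

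Let $R$ be any commutative ring. Since derived functors produce torsion, we allow the $L_a$ to be perfect complexes of $R$-modules. We express this in the category $\E(X,R)$ of $\RR$-constructible enhanced sheaves on a complex manifold $X$, which is recalled in \S\ref{ss:enh}. An object is called \emph{Stokes} along a normal crossing hypersurface if, on each small sector, it is a sum $\bigoplus P_a\otimes\ee(a)$ of exponential objects indexed by a good set, with each $P_a$ perfect (Definition \ref{df:stokes}).

\subsection{Holonomic complexes and Betti structure}

An object of $\E(X,R)$ is called \emph{holonomic} if, locally on $X$, there is a complex analytic stratification such that the object is Stokes on a resolution of each stratum (Definition \ref{df:hol}). This is the condition used in \cite{Ito,Ku}, with perfect complexes in place of vector spaces. Let $\Eh(X,R)$ be the full subcategory of holonomic objects. The enhanced de Rham complex $\DR^{\E}_X\cM$ of any $\cM\in D^b_{\mathrm{hol}}(\cD_X)$ belongs to $\Eh(X,\CC)$ \cite{Ito}.

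Suppose that a homomorphism $R\to\CC$ is given. An \emph{$R$-Betti structure} of $\cM$ is an object $K\in\Eh(X,R)$ with an isomorphism $K\otimes^L_R\CC\simeq\DR^{\E}_X\cM$.

\begin{rem}
As in \cite{BHHS}, we put the Betti structure on the enhanced de Rham complex. In \cite{Mo-Betti} it is put on the ordinary one, subject to an inductive condition built from the same good structures. We neither use nor prove an equivalence between the two formulations.
\end{rem}

\subsection{Main goal}

\begin{thm}\label{thm:main}
Let $R$ be any commutative ring, and let $f:X\to Y$ be a holomorphic map of complex manifolds.
\begin{enumerate}
\item If $f$ is proper, then $f_!$ sends $\Eh(X,R)$ to $\Eh(Y,R)$.
\item The functors $f^{-1}$ and $f^!$ send $\Eh(Y,R)$ to $\Eh(X,R)$.
\item $\Eh(X,R)$ is stable under cones, direct summands, duality, tensor product and inner homomorphism.
\item It is stable under $j_!j^{-1}$ and $j_*j^{-1}$, where $j$ is the inclusion of the complement of a closed analytic subset.
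\end{enumerate}
All these functors commute with any change of rings.
\end{thm}

No projectivity or K\"ahler condition is imposed on $f$. To our knowledge, the first claim is new for $R=\ZZ$ and for fields of positive characteristic, even for projective morphisms.

\begin{thm}\label{thm:perv}
If $R$ is noetherian of finite global dimension, then $\Eh(X,R)$ has a middle perverse $t$-structure.
\end{thm}

\begin{cor}\label{cor:D}
For any homomorphism $R\to\CC$, the $R$-Betti structures of holonomic complexes induce $R$-Betti structures on their proper push-forwards, pull-backs, duals, tensor products and localizations. If $R$ is a noetherian subring of $\CC$ of finite global dimension, they also induce perverse $R$-Betti structures on the cohomology modules, such as $f^i_{\dagger}\cM$.
\end{cor}

For instance, start with modules having $\ZZ$-Betti structures and apply any sequence of these functors. On a resolution of each stratum of the result, the monodromy and the Stokes matrices can be taken integral: one divides the cohomology of each $P_a$ by its torsion. For algebraic varieties we obtain the six operations for all morphisms, and the Fourier--Laplace transform, over any ring (\S\ref{ss:alg}).

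\subsection{Method and related works}

An enhanced sheaf is represented by a sheaf on $X\times\RR$ only up to bounded errors, and these errors can destroy any estimate of its microsupport. We first show that a Stokes object is a direct summand of one with a controlled representative (\S\ref{ss:tame}). The microsupport of its push-forward is then governed by approximate critical values of the irregular values. By flattening, these stay within bounded distance of the roots of a polynomial with meromorphic coefficients (\S\ref{ss:step2}). A Fourier transform in the angular variable gives the Stokes decomposition on curves (\S\ref{ss:split}), and we pass from curves to any dimension in \S\ref{ss:test}. The local resolutions are globalized in \S\ref{ss:glob}.

Several ingredients have predecessors. The description of Stokes data by Legendrian microsupports appears in \cite{STWZ}, and a microlocal stationary phase formula in dimension one is proved in \cite{DK-F}. Splitting on intervals of length $\pi/(\text{order})$ is classical; see \cite{Sa-book}. Stokes data with general coefficients were developed by Porta and Teyssier \cite{PT}, and Corollary \ref{cor:weak} is close to their stability theorem. Sabbah \cite{Sa-rigid} obtained integral Stokes structures for certain rigid connections on $\mathbb P^1$. Proposition \ref{prop:test} is an elementary variant of the curve test of \cite{Mo-curve}, in which the irregular values are known in advance. In \S\ref{ss:glob} we follow Kedlaya's idea \cite{Ke3} of using the nefness of the irregularity divisor. We combine it with a standard argument on lengths of extremal rays, as in \cite{BZ}.

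\section{Preliminary}

\subsection{Notation and words}

We fix a commutative ring $R$ and usually omit it from the notation. The letter $k$ denotes the residue field of a prime ideal of $R$, and $F_k:=F\otimes^L_Rk$. A perfect complex $P$ vanishes if and only if every $P_k$ does.

\emph{Definable} means globally subanalytic. We use cell decomposition, curve selection, Hardt triviality, Puiseux expansions and definable $C^2$ partitions of unity \cite{DM}. In a complex manifold we work over relatively compact subanalytic open subsets, which we shrink slightly, finitely many times, without mention. Over such subsets we use Hironaka's resolution, principalization and flattening theorems; see \cite{Hi} for the last. A \emph{modification} is a projective bimeromorphic morphism from a manifold. Normal crossing hypersurfaces are assumed simple.

An \emph{arc} is a germ at $0$ of a continuous definable map on $(0,\epsilon)$. Let $D\subset X$ be a closed analytic subset. A \emph{curve at $x$} in $(X,D)$ is a holomorphic germ $\delta:(\Delta,0)\to(X,x)$ with $\delta(\Delta\setminus0)\cap D=\emptyset$. After a substitution $s\mapsto s^N$, an arc in $X\setminus D$ with limit $x$ is the restriction of a curve to the positive real axis. We call this curve its complexification.

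\subsection{Enhanced sheaves}\label{ss:enh}

We refer to \cite{KS,Ta,GS,DK-RH} for the following formalism. Let $M$ be a locally compact definable set, let $t$ be the coordinate of $\RR$, and let $\pi:M\times\RR\to M$ be the projection. We consider complexes of $R$-modules on $M\times\RR$ which are constructible for a finite definable partition and have perfect stalks. They are generated by constant sheaves on cells, which are defined over $\ZZ$. Hence the usual operations are available for any $R$, and commute with change of rings.

We write $\otimes$ for convolution in $t$. For a continuous definable function $\varphi$, put $\ee(\varphi):=R_{\{t\ge\varphi\}}$, so that $\ee(\varphi)\otimes\ee(\psi)=\ee(\varphi+\psi)$. For a complex valued function $a$, put $\ee(a):=\ee(\Re a)$. Let $\T(M)$ be the category of complexes $F$ as above for which $F\otimes\ee(0)\to F$ is an isomorphism. We set $T_\varphi F:=F\otimes\ee(\varphi)$. For $\varphi\ge0$ there is a natural morphism $\tau_\varphi:F\to T_\varphi F$. Let $\E(M)$ be the quotient of $\T(M)$ by the objects with $\tau_c=0$ for some constant $c$. Then
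\[
 \RHom_{\E(M)}(F,G)=\varinjlim_c\RHom(F,T_cG).
\]
A \emph{model} of $K\in\E(M)$ is an object of $\T(M)$ with an isomorphism to $K$ in $\E(M)$. Morphisms in $\E$ satisfy Mayer--Vietoris for definable open sets. The functor $L:=R\pi_*$ descends to $\E(M)$. The functor $F\mapsto F\boxtimes R_{\{t\ge0\}}$ from constructible complexes on $M$ to $\E(M)$ is fully faithful. An object is \emph{smooth} at a point if near that point it is isomorphic to $P\otimes\ee(0)$ with $P$ perfect.

The functors $f^{-1}$, $f_!$ and $\otimes$ descend to $\E$. The dual $\DD F$ is obtained by taking the Verdier dual, applying $t\mapsto-t$, and convolving with $\ee(0)$. The last operation kills complexes pulled back from $M$. The functor $\DD$ is an involution commuting with proper push-forward, and
\begin{equation}\label{eq:adj}
 f_*=\DD f_!\DD,\qquad f^!=\DD f^{-1}\DD,\qquad \mathcal Hom(F,G)=\DD(F\otimes\DD G).
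\end{equation}

For a complex manifold $X$ and a closed analytic subset $D$, let $\E(X,D)$ be the limit of the stable $\infty$-categories $\E(W\setminus D)$, where $W$ runs through an exhaustion by relatively compact subanalytic open sets. We write $\E(X,R)$ if $D=\emptyset$. Extension by zero embeds $\E(X,D)$ in $\E(X,R)$. Over a field, $\E(W)$ is the category of $\RR$-constructible enhanced ind-sheaves on the bordered space $(W,\overline W)$; see \cite[\S\S4.7, 4.9]{DK-RH}.

\begin{lem}\label{lem:arc}
An object $F\in\T(M)$ is zero in $\E(M)$ if and only if the length of $\{t\mid F_{(z,t)}\ne0\}$ is bounded in $z\in M$. The germ of $F$ in $\E$ at a point of a definable compactification of $M$ is zero if and only if $\gamma^{-1}F_k$ is zero in $\E$ for all $k$ and all arcs $\gamma$ converging to that point.
\end{lem}

\begin{proof}
On each line, $F$ is generated by the sheaves $R_{[c,\infty)}$. By cell decomposition, it is therefore a finite extension of constant complexes on bands $\{z\in C,\ \xi(z)\le t<\xi'(z)\}$, where $\xi'=\infty$ is allowed. A band of width at most $c$ is killed by $\tau_c$. If a band with nonzero stalk is somewhere wider than $c$, then $\tau_c$ is nonzero on a stalk of $F$. This proves the first claim. The second follows by curve selection.
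\end{proof}

For $M$ a manifold, we define $\MS(F)$ as the union of the microsupports of the $F_k$. Thus the results of \cite{KS} are needed only over fields. The complex $F$ is locally constant where $\MS(F)$ lies in the zero section. An object of $\T(M)$ is constant along $t$ where $\MS(F)$ has no covector with positive $dt$-component.

If $M$ is one-dimensional with coordinate $x$, let $\Lambda(F)$ be the set of $(x,t,p)$ such that $dt-p\,dx\in\MS(F)$ at $(x,t)$. We call $p$ the \emph{slope}. Note that $\Lambda(F)=\emptyset$ implies $F=0$. We use Tamarkin's Fourier transform \cite[Theorems 3.5, 3.6]{Ta} in the following form.
\begin{itemize}
\item[(F)] The kernel $\ee(-x\xi)$ gives an equivalence $\T(M\times\RR_x)\simeq\T(M\times\RR_\xi)$, compatible with restriction to points of $M$. If $M$ is a point and $A\subset\RR$ is closed, then all slopes of $F$ lie in $A$ if and only if its transform is supported in $\{\xi\in A\}$.
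\end{itemize}
The inversion formula is an identity of kernels over $\ZZ$. The second assertion is checked over the residue fields.

\subsection{Irregular values}

Let $D\subset X$ be a normal crossing hypersurface, given near $x$ by $z_1\cdots z_\ell=0$. An \emph{irregular value} at $x$ is a meromorphic germ with poles along $D$ on a Kummer cover, with coordinates $z_1^{1/N},\dots,z_\ell^{1/N},z_{\ell+1},\dots$, taken modulo holomorphic germs. We choose representatives equivariantly for the Galois group.

A finite Galois-stable set $I\ni0$ of irregular values is \emph{good} if every nonzero difference of its elements has the form $z^{-m}u$, with $u$ a unit and $0\ne m\in\QQ^\ell_{\ge0}$. A \emph{system} is a family of finite Galois-stable multisets $I_x\ni0$ such that $I_{x'}$ is the image of $I_x$ for $x'$ near $x$. It is good if each $I_x$ is. Goodness is preserved by pull-back to another normal crossing pair.

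A meromorphic map $g$ from a normal space to $\CC^r$ is called \emph{determined} if $1$ and the components of $g$ generate an invertible fractional ideal. Then, at each point, $g$ is holomorphic or $|g|$ tends to infinity.

\begin{lem}\label{lem:det}
Let $V=\bigcup V_\alpha$ be an open covering of a complex manifold. Let $V'_\alpha\to V_\alpha$ be finite normal branched coverings, and let $g_\alpha$ be vector valued meromorphic functions on $V'_\alpha$. Suppose that the functions
\[
 \mu_\alpha(v)=\prod_{v'\mapsto v}\max\bigl(1,|g_\alpha(v')|\bigr)
\]
have locally bounded ratios on the overlaps. Then there is a modification of $V$ such that each $g_\alpha$ is determined on the normalized pull-back of $V'_\alpha$. It can be taken to be an isomorphism over the open set above which the $g_\alpha$ are already determined.
\end{lem}

\begin{proof}
The coefficients of the polynomial $\prod_{v'}\bigl(1+\sum_jg_{\alpha,j}(v')T_j\bigr)$ are meromorphic on $V_\alpha$, and their largest absolute value is comparable to $\mu_\alpha$. Hence the integral closures of the fractional ideals which they generate glue to a coherent fractional ideal $\mathfrak a$. On a normal finite cover where all branches of $g_\alpha$ are defined, the product of the ideals $(1,g)$ of the branches has the same integral closure as $\mathfrak a$. So this product, or equivalently each of its factors, is invertible exactly where $\mathfrak a$ is. It remains to principalize $\mathfrak a$.
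\end{proof}

Apply the lemma to the differences of the elements of a system. A holomorphic function with no zeros outside a normal crossing hypersurface is a monomial times a unit. Hence \emph{any system becomes good after a modification which is an isomorphism outside $D$}.

\subsection{Real blow up}

Let $\varpi:\Xt\to X$ be the real blow up along the components of $D$. Given a system, we fix a common ramification index $N$ and write $z_j=\rho_j^Ne^{i\theta_j}$ for $j\le\ell$. If we allow $\rho_j\in\RR$, these charts glue to a real analytic manifold $\Xh$, proper over $X$, which contains $\Xt=\{\rho_j\ge0\}$. Holomorphic functions on the Kummer cover are real analytic on $\Xh$. Logarithmic vector fields lift to smooth vector fields tangent to the faces.

A \emph{sector} at $\theta\in\Xt$ is the intersection of $X\setminus D$ with a small box around $\theta$. We write $K_\theta$ for the germ of $K$ in the inductive limit of the categories $\E$ of such sectors. For $a,b$ in a good set, with branches chosen near $\theta$, we write $a\le_\theta b$ if $a=b$ or if $\Re(b-a)\to+\infty$ at $\theta$. The points of the torus $\varpi^{-1}(x)$ where two elements are incomparable form the \emph{walls}. For a difference $z^{-m}u$, they are given by $\sum m_j\theta_j\equiv\arg u(x)+\pi/2\pmod\pi$.

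\section{Good $R$-structure}

In \S\S\ref{ss:stokes}--\ref{ss:test}, $D$ is a normal crossing hypersurface of $X$.

\subsection{Stokes objects}\label{ss:stokes}

\begin{df}\label{df:stokes}
Let $I$ be a good set at $x$. An object $K\in\E(X,D)$ is \emph{Stokes at $x$ with values in $I$} if, for every $\theta\in\varpi^{-1}(x)$,
\[
 K_\theta\simeq\bigoplus_{a\in I}P_a\otimes\ee(a)
\]
with perfect complexes $P_a$. It is \emph{weakly Stokes} at $x$ if every $K_\theta$ lies in the thick subcategory generated by the $\ee(a)$, $a\in I$. We say that $K$ is Stokes on $(X,D)$ if it is Stokes at every point.
\end{df}

These conditions are open in $x$, and are preserved by pull-back to normal crossing pairs. A Stokes object is smooth on $X\setminus D$.

\begin{lem}\label{lem:hom}
For $a,b$ in a good set, $\RHom(\ee(a)_\theta,\ee(b)_\theta)$ is $R$ if $a\le_\theta b$, and is $0$ otherwise. The $P_a$ are determined by $K_\theta$ up to isomorphism. A direct summand of a Stokes object is Stokes.
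\end{lem}

\begin{proof}
On a sector $S$, the complex $\RHom(\ee(a),T_c\ee(b))$ is the relative cohomology of the pair $(S,\,S\cap\{\Re(a-b)>c\})$. If $a\le_\theta b$, the second set is empty for $S$ small and $c$ large. Otherwise, take coordinates in which $a-b=z^{-m}$. Both sets are then nonempty and contractible. This proves the first claim.

Consequently, morphisms between sums $\bigoplus P_a\otimes\ee(a)$ are triangular matrices. The diagonal entries of an isomorphism are isomorphisms. An idempotent is conjugate to its diagonal part, since the strictly triangular matrices form a nilpotent ideal. The other claims follow.
\end{proof}

Over a relatively compact set, a Stokes object has only finitely many $P_a$ up to isomorphism. Choose residue fields $k_1,\dots,k_r$ which detect the nonzero ones. Give $a$ the multiplicity $\sum_j\dim H^*((P_a)_{k_j})$, and add one copy of $0$. By the lemma we obtain a good system, which we call the system of $K$.

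\subsection{Tame models}\label{ss:tame}

Fix a good system $(I_x)$, and let $\Omega\subset\Xt$ be a definable open set. An object $F\in\T(\Omega\setminus\varpi^{-1}(D))$ is called \emph{tame} if, near each $\theta\in\Omega$, it belongs to the thick subcategory of $\T$ generated by the objects
\[
 \ee(\Re a+h),\qquad a\in I_{\varpi(\theta)},\quad h\text{ definable and $C^2$ near $\theta$ in }\Xh.
\]
This condition is imposed in $\T$ rather than in $\E$, so it controls the microsupport. It is stable under cones and under $T_h$ for definable $C^2$ functions $h$.

\begin{lem}\label{lem:tame}
Suppose that $K$ is weakly Stokes with values in $(I_x)$. Near any compact subset of $\Xt$, it is a direct summand of an object which has a tame model.
\end{lem}

\begin{proof}
If $K_\theta$ is a direct summand of an iterated cone $A$ of the $\ee(a)$, then $K_\theta\oplus K_\theta[1]$ is the cone of an idempotent of $A$. Morphisms of $\E$ lift to $\T$ after a translation. Hence $K\oplus K[1]$ has a tame model near each point. By induction on the size of a finite covering, it is enough to prove the following. If $K'$ has tame models $F_1$ on $\Omega_1$ and $F_2$ on $\Omega_2$, then $K'\oplus K'[1]$ has a tame model near any compact subset of $\Omega_1\cup\Omega_2$.

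Near that compact set, choose a definable $C^2$ function $\kappa$ with $\{\kappa\le5\}\subset\Omega_1$ and $\{\kappa\ge0\}\subset\Omega_2$. After translating $F_2$, the isomorphism on $\Omega_1\cap\Omega_2$ is represented by a morphism $F_1\to F_2$. Its cone $C$ is tame and is killed by some $\tau_c$. Take definable $C^2$ functions $\alpha,\beta$ of $\kappa$, with values in $[0,c]$, such that
\[
 \alpha=0\ \ (\kappa\le1),\qquad \alpha=c\ \ (\kappa\ge2),\qquad
 \beta=c\ \ (\kappa\le3),\qquad \beta=0\ \ (\kappa\ge4).
\]
Using $F_2\to C$ and the morphisms $\tau$, we set
\begin{align*}
 G_1&=\fib(F_2\to T_{2\alpha}C)\oplus\fib(F_2\to T_\alpha C)[1],\\
 G_2&=F_2\oplus F_2[1]\oplus\fib(T_cC\to T_{c+\beta}C).
\end{align*}
On $\{0<\kappa<1\}$ we have $G_1=F_1\oplus F_1[1]$, so $G_1$ extends to $\{\kappa<3\}$. The last summand of $G_2$ vanishes for $\kappa>4$, so $G_2$ extends to $\{\kappa>2\}$. On $\{2<\kappa<3\}$, both are isomorphic to
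\[
 F_2\oplus F_2[1]\oplus T_cC\oplus T_{2c}C[-1],
\]
compatibly with their maps to $F_2\oplus F_2[1]$. These maps are isomorphisms in $\E$. Hence $G_1$ and $G_2$ glue to a tame object, which is a model of $K'\oplus K'[1]$ by Mayer--Vietoris.
\end{proof}

\subsection{A splitting criterion}\label{ss:split}

Let $X$ be a polydisc, let $D=\{z_1\cdots z_\ell=0\}$ with $\ell\ge1$, and let $I$ be a good set at $0$. The circle acts on $X$ by multiplying $z_1,\dots,z_\ell$ by $e^{i\vartheta}$. Put $\partial=\partial/\partial\vartheta$. Fix a constant $C$. Over an orbit, we say that $(\vartheta,t,p)$ is \emph{close to} a branch $a$ if
\[
 |t-\Re a|+|p-\partial\Re a|\le C.
\]

\begin{prop}\label{prop:split}
Let $G\in\T(X\setminus D)$ be such that $L(G)$ is locally constant. Suppose that, for every orbit $O$ near $0$, each point of $\Lambda(G|_O)$ is close to some $a\in I$. Then $G$ is Stokes at $0$ with values in $I$.
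\end{prop}

\begin{proof}
Fix $\theta$ over $0$. Let $\Sigma$ be the slice $\arg z_1=\theta_1$ of a sector at $\theta$, which we shrink freely. Pull $G$ back by $(w,\vartheta)\mapsto e^{i\vartheta}\cdot w$ to the product of $\Sigma$ and a long interval around $0$, and continue the branches along $\vartheta$. We prove the following by induction on the size of $I'\subset I$. If an object $G$ on such a product satisfies the hypotheses with $I'$ in place of $I$, and the interval is long enough, then $G\simeq\bigoplus_{a\in I'}P_a\otimes\ee(a)$ in $\E$ near $(\theta,0)$.

Suppose that $I'=\{a\}$. Then $G$ is constant along $t$ outside the band $|t-\Re a|\le C$. It vanishes below the band, and it is the pull-back of $L(G)$ above it. Lemma \ref{lem:arc} gives $G\simeq L(G)\otimes\ee(a)$.

In general, we may assume $0\in I'$ after a twist. The pole orders of the nonzero elements of $I'$ are pairwise comparable, because their differences are monomials times units. Let $m$ be the largest one, and put $|m|=\sum m_j$. As $w$ tends to $\theta$, we have, uniformly in $\vartheta$,
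\[
 a=|w^{-m}|\,e^{-i|m|\vartheta}\bigl(c_a+o(1)\bigr),\qquad
 \partial a=-i|m|\,|w^{-m}|\,e^{-i|m|\vartheta}\bigl(c_a+o(1)\bigr).
\]
Here the $c_a$ are constants, not all equal. In particular, no point is close to two elements with different $c_a$.

Let $J$ be an open interval of length $\pi/|m|$. We choose its center $\vartheta_0$ generically, so that the numbers $\Im(ce^{-i|m|\vartheta_0})$ distinguish the values $c$ of the $c_a$. Put $s=|m|(\vartheta-\vartheta_0)$, and identify $J\times\RR$ with $\RR^2$ by $x=\tan s$, $t'=t/\cos s$. In these coordinates the slope of $(\vartheta,t,p)$ is
\[
 p'=|m|^{-1}p\cos s+t\sin s.
\]
If the point is close to $a$, then
\[
 p'=|w^{-m}|\bigl(\Im(c_ae^{-i|m|\vartheta_0})+o(1)\bigr).
\]
By (F), the Fourier transform of $G$ in $x$ is supported in a disjoint union of closed definable bands in $\Sigma\times\RR_\xi$, indexed by the values $c$. Transforming back, we obtain a decomposition
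\[
 G|_{\Sigma\times J}=\bigoplus_cG^J_c\qquad\text{in }\T.
\]
Over each orbit, every point of $\Lambda(G_c^J)$ is close to an $a$ with $c_a=c$.

Let $J'$ be another such interval. Over $J\cap J'$, consider the cone of $G^J_c\to G\to G^{J'}_c$. Each point of its set $\Lambda$ is close to an $a$ with $c_a=c$. By the octahedral axiom, the cone is also an extension of shifts of the other summands, so each such point is close to an $a$ with $c_a\ne c$. Hence $\Lambda$ is empty on every orbit, and the cone is zero.

We can therefore glue the $G^J_c$ along a chain of intervals, shortened so that only consecutive ones meet. We obtain objects $G_c$ over an interval as long as we need, with $G=\bigoplus G_c$ near $\vartheta=0$. Each $L(G_c)$ is locally a direct summand of $L(G)$, so it is locally constant. The inductive assumption applies to $G_c$ and $\{a\mid c_a=c\}$.
\end{proof}

\begin{cor}\label{cor:weak}
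A weakly Stokes object is Stokes, with values in the same set.
\end{cor}

\begin{proof}
The claim is clear outside $D$. At a point of $D$, a tame model satisfies the hypotheses of Proposition \ref{prop:split}, because $h$ and $\partial h$ are bounded for its finitely many generators. We conclude by Lemmas \ref{lem:tame} and \ref{lem:hom}.
\end{proof}

\subsection{Curve test}\label{ss:test}

We first introduce growth filtrations. Let $G\in\T(X\setminus D)$ be a sheaf of $k$-vector spaces which is smooth. Then $L=\pi_*G$ is a local system, and we have the natural map $q:\pi^{-1}L\to G$. Trivialize $L$ on a sector. For $0\ne v\in L$, the support of $q(v)$ is closed and stable under increasing $t$. Thus it is $\{t\ge\varphi_v\}$ for a definable lower semicontinuous function $\varphi_v$.

For an arc $\gamma$, let $\ord_\gamma(v)$ be the class of $\varphi_v\circ\gamma$ in the totally ordered group of germs of definable functions modulo bounded ones. Put $\ord_\gamma(0)=\infty$. An isomorphism $\gamma^{-1}G\simeq\bigoplus L_j\otimes\ee(\psi_j)$ in $\E$ gives $L=\bigoplus L_j$, and then $\ord_\gamma(\sum v_j)=\min\{\psi_j\mid v_j\ne0\}$. For an irregular value $a$, we set
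\[
 F^\gamma_a:=\{v\in L\mid\ord_\gamma(v)\ge\Re a\circ\gamma\}.
\]

\begin{prop}\label{prop:test}
Let $I$ be a good set at $x\in D$, and let $B$ be a germ of a hypersurface at $x$, possibly empty. Let $K\in\E(X,D)$ be smooth on $X\setminus D$. Suppose the following for every $k$.
\begin{itemize}
\item[(a)] For every curve $\delta$ at $x$, the object $\delta^{-1}K_k$ is Stokes at $0$. It has values in $\delta^*I$ if $\delta$ is not contained in $B$.
\item[(b)] Let $\theta\in\varpi^{-1}(x)$ lie on no wall. For each cohomology sheaf of $K_k$ and each $a\in I$, the space $F^\gamma_a$ is the same for all arcs $\gamma$ outside $B$ which converge to a point of $\varpi^{-1}(x)$ sufficiently near $\theta$.
\end{itemize}
Then $K$ is Stokes at $x$ with values in $I$.
\end{prop}

\begin{proof}
Fix $\theta$ over $x$. By Corollary \ref{cor:weak}, it is enough to show that $K_\theta$ is generated by the $\ee(a)$.

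\smallskip\noindent\emph{Reduction to a sheaf over a field.}
For any model $G$, the complex $\RHom(\ee(a)_\theta,G_\theta)$ is the limit, as $\epsilon\to0$, of the fibers of
\[
 R\Gamma(S_\epsilon\times\RR,G)\longrightarrow R\Gamma\bigl(\{z\in S_\epsilon,\ t<\Re a-1/\epsilon\},G\bigr),
\]
where $S_\epsilon$ is the sector of size $\epsilon$. By Hardt triviality this system is eventually constant. So the limit is perfect and commutes with $\otimes^L_Rk$.

Number $I$ compatibly with $\le_\theta$. Starting from $K_\theta$ and from the last element of $I$, take successively the cones of the evaluation maps $\RHom(\ee(a),-)\otimes\ee(a)\to(-)$. By Lemma \ref{lem:hom}, the resulting object $K'$ is right orthogonal to all $\ee(a)$. Hence $K_\theta$ is generated by the $\ee(a)$ if and only if $K'=0$. The construction commutes with $\otimes^L_Rk$, so by Lemma \ref{lem:arc} we may assume $R=k$. Passing to cohomology sheaves, we may assume that $K$ is a sheaf $G$.

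\smallskip\noindent\emph{Arcs outside $B$.}
The points $\theta\pm(\epsilon_1,\dots,\epsilon_\ell)$, with all $\epsilon_j>0$ small, form two connected sets which meet no wall. By (b), they determine filtrations $F^\pm$ of $L$.

Let $\gamma$ be an arc outside $B$ converging to $\theta$, and let $\delta$ be its complexification. The rays $\arg\zeta=\pm\epsilon$ of $\delta$ converge to $\theta\pm\epsilon n$, where $n_j>0$ is the vanishing order of $z_j\circ\delta$. By (a), $\delta^{-1}G\simeq\bigoplus L^\delta_a\otimes\ee(\delta^*a)$ on a sector containing these rays. We have $a\le_\theta b$ if and only if $a\le b$ at both points $\theta\pm\epsilon n$. Hence
\[
 F^+_a\cap F^-_a=\bigoplus_{b\ge_\theta a}L^\delta_b.
\]
The left side does not depend on $\delta$. So any two of these decompositions differ by a triangular automorphism. Fix one of them, $L=\bigoplus L_a$. For every arc $\gamma$ outside $B$ converging to $\theta$, we obtain
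\begin{equation}\label{eq:ord}
 \ord_\gamma\Bigl(\sum v_a\Bigr)=\min_{v_a\ne0}\Re a\circ\gamma\qquad(v_a\in L_a).
\end{equation}

\smallskip\noindent\emph{Arcs inside $B$.}
By curve selection, for each $v\ne0$ the function $\varphi_v-\min_{v_a\neq0}\Re a$ is bounded on a sector with $B$ removed. By lower semicontinuity it is bounded above on the whole sector. Thus the inequality $\le$ in \eqref{eq:ord} holds for every arc converging to $\theta$.

Let $\delta$ be a curve in $B$. Perturb it in high order to a curve $\delta'$ not contained in $B$. The rays of $\delta$ and $\delta'$ have the same limits. At all these limits, the numbers $\dim L_a$ are the multiplicities of $\delta'^{-1}G$. Put $A=\sum(\dim L_a)\,a$, and let $A_\delta$ be the sum of the irregular values of $\delta^{-1}G$, with multiplicities. The inequality just proved gives $\Re A_\delta\le\Re\delta^*A+O(1)$ on every ray. This forces $A_\delta=\delta^*A$ modulo holomorphic germs. Two filtrations of a finite-dimensional space are equal if one is contained in the other and their jumps have the same sum. Hence \eqref{eq:ord} holds for all arcs converging to $\theta$.

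\smallskip
By curve selection again, $\varphi_v\ge\Re a-c$ near $\theta$ for all $v\in L_a$, with a constant $c$. So $q$ induces a morphism $\bigoplus L_a\otimes\ee(\Re a-c)\to G$. By (a) and \eqref{eq:ord}, it is an isomorphism in $\E$ along every arc converging to $\theta$. Lemma \ref{lem:arc} finishes the proof.
\end{proof}

\subsection{Globalization}\label{ss:glob}

Ideals on open subsets of a complex manifold need not extend, so the passage from local to global resolutions needs an argument. We use the following consequence of the minimal model program.

\begin{lem}\label{lem:mmp}
Let $\lambda:V'\to V$ be a modification of an $n$-dimensional manifold, let $Q$ be a $\lambda$-nef divisor on $V'$, and let $y\in V$. Put $\nu=2n+1$. Shrink $V$ around $y$, and let $r$ be sufficiently divisible. Suppose that a modification $V_1\to V$ principalizes the two fractional ideals
\begin{equation}\label{eq:ideals}
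 \lambda_*\cO\bigl(r(K_{V'/V}+\nu Q)\bigr),\qquad
 \lambda_*\cO\bigl(r(K_{V'/V}+(\nu+1)Q)\bigr).
\end{equation}
Then, on a common resolution of $V'$ and $V_1$, the divisor $rQ$ is a pull-back from $V_1$.
\end{lem}

\begin{proof}
We use the following results of \cite{BCHM} and of the classical theory, in their form for projective morphisms of analytic spaces over a neighbourhood of a point (\cite[Theorem 1.7]{Fu}, with the cone, length and base point free theorems of that paper).
\begin{itemize}
\item For a klt pair $(V',\Gamma)$ with $\Gamma$ relatively big and $K_{V'}+\Gamma$ relatively pseudo-effective, the program with scaling ends with a minimal model.
\item On a klt variety, a $K$-negative extremal ray contains a curve $C$ with $-K\cdot C\le2n$. A Cartier divisor of degree zero on the ray descends to a Cartier divisor on its contraction.
\item On a klt variety, a relatively nef $\QQ$-Cartier divisor $A$ is relatively semiample if $A-K$ is relatively nef and big.
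\end{itemize}

Since $\lambda$ is bimeromorphic, every divisor is relatively big. So $\nu Q$ is $\QQ$-linearly equivalent to a klt boundary, and we can run the $(K+\nu Q)$-program over $V$. As long as $Q$ is nef and Cartier, each contracted ray is $K$-negative. For a curve $C$ as above we then have $0\le\nu\,Q\cdot C<2n$, so $Q\cdot C=0$. Thus $Q$ descends at each step and remains nef and Cartier.

On the final model, $K+\nu Q$ and $K+(\nu+1)Q$ are nef, hence semiample. The steps are negative for both divisors, so they do not change the direct images \eqref{eq:ideals}. These ideals therefore generate the corresponding line bundles on the final model, and the ratio of the two line bundles is $\cO(rQ)$.
\end{proof}

\begin{prop}\label{prop:glob}
Let $H$ be a nowhere dense closed analytic subset of a complex manifold $Y$. Let $K\in\E(Y,H)$ be smooth on $Y\setminus H$ and Stokes on every curve in $(Y,H)$. Suppose that each point of $Y$ has a neighbourhood $V$, a modification $\lambda:V'\to V$, and a normal crossing hypersurface $D'\supset\lambda^{-1}(H)$, such that $K$ is Stokes on $(V',D')$.

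Then, over any relatively compact open set, there is a modification $Y_1\to Y$ which is an isomorphism outside $H$, such that the inverse image $H_1$ of $H$ is a normal crossing hypersurface and $K$ is Stokes on $(Y_1,H_1)$.
\end{prop}

\begin{proof}
\emph{The irregularity divisor.}
Take finitely many $V$ covering the given set, and define the systems of $K$ on the $V'$ with the same residue fields. At each point of $V'$, take the product of all nonzero differences, with multiplicities. It is a monomial times a unit. Let $Q$ be its polar divisor. The formation of $Q$ commutes with pull-back, so the various $Q$ agree on common resolutions. Since $K$ is smooth outside $H$, the divisor $Q$ lies over $H$.

Let $C\subset V'$ be an irreducible compact curve. At a point of its normalization, multiply only those differences whose polar divisor contains the corresponding branch of $C$. This product is a local section of $\cO(Q)$. Its restriction to the branch is nonzero and does not depend on the representatives. We obtain a nonzero section of $\cO(Q)$ on the normalization. Hence $Q\cdot C\ge0$. The section vanishes precisely where some nonzero difference was omitted. Therefore:
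\begin{itemize}
\item[($*$)] If $Q\cdot C=0$, every nonzero difference at a point of $C$ has a pole along all branches of $C$ there.
\end{itemize}

The ideals \eqref{eq:ideals} do not change when $V'$ is blown up further. So, for a common $r$, they glue, and they are trivial outside $H$. Let $Y_1$ principalize them and make $H_1$ normal crossing. We show that $K$ is Stokes at each $y\in H_1$.

\smallskip\noindent\emph{Descent of the irregular values.}
Over a small polydisc $V_1$ around $y$, choose a hypersurface $B$ and a modification $V''\to V_1$ which is an isomorphism outside $H_1\cup B$ and maps to one of the $V'$. We arrange that the inverse image $D''$ of $H_1\cup B$ is normal crossing and contains that of $D'$. Let $(I_x)$ be the system of $K$ on $(V'',D'')$, and let $\Phi$ be the fiber over $y$. It is connected and projective. By Lemma \ref{lem:mmp}, $Q$ has degree zero on every curve in $\Phi$.

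By ($*$), the polar divisor of a nonzero difference at $x\in\Phi$ contains the germ of $\Phi$. Hence $I_x\to I_{x'}$ is a bijection of sets for $x'\in\Phi$ near $x$. The branches of the irregular values thus form a finite covering space of the inverse image of $\Phi$ in the real blow up of $V''$. This covering extends to a neighbourhood. After shrinking $V_1$, it gives a finite covering of $V_1\setminus(H_1\cup B)$.

Its monodromy around a component of $B$ not contained in $H_1$ is trivial. Indeed, let $z_j=0$ be the strict transform of that component at a point of $\Phi$, and let $\sigma$ be the monodromy around it. No irregular value has a pole along $z_j=0$, so $a-\sigma a$ vanishes on $z_j=0$. By goodness, $a=\sigma a$.

The covering is therefore trivial on a Kummer cover $V_2\to V_1$ branched along $H_1$. Take a modification $\lambda_2:V_2'\to V_2$ which maps to $V''$, with the inverse image $D_2'$ of $D''$ normal crossing. Each sheet of the covering defines a section of $\cO(*D'_2)/\cO$ along the central fiber of $\lambda_2$. Since $R^1\lambda_{2*}\cO=0$, this section is represented by a meromorphic function on $V_2$. Its poles lie over $H_1$.

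We obtain a Galois-stable set $I$ of irregular values at $y$ which pulls back to $I_x$ for every $x\in\Phi$. The reciprocal of a nonzero difference in $I$ is holomorphic along the central fiber, and hence on $V_2$. It vanishes only over $H_1$. So $I$ is good.

\smallskip\noindent\emph{Descent of the decomposition.}
We apply Proposition \ref{prop:test}. Condition (a) holds because curves not contained in $B$ lift to $(V'',D'')$. Let $\theta$ be a point over $y$ on no wall. Near each point above $\theta$ in the real blow up of $V''$, we have a decomposition of $K$ indexed by the totally ordered set $(I,\le_\theta)$. By Lemma \ref{lem:hom}, the subspaces $\bigoplus_{b\ge_\theta a}H^i((P_b)_k)$ glue to a local subsystem of $H^i(L(K_k))$ on $S\setminus B$, for a small sector $S$ at $\theta$. The ambient local system is constant on $S$, and $S\setminus B$ is connected. So this subsystem is constant, which gives (b).
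\end{proof}

\section{$R$-holonomic complexes}

\subsection{Cells}

A \emph{cell} in a complex manifold $W$ consists of a projective morphism $\varphi:Z\to W$ from a connected manifold and a normal crossing hypersurface $D_Z\subset Z$, such that $\varphi$ maps $Z\setminus D_Z$ isomorphically onto a submanifold $S=\varphi(Z)\setminus\varphi(D_Z)$. We also call $S$ a cell. We say that $K$ is Stokes on the cell if its pull-back is Stokes on $(Z,D_Z)$.

\begin{df}\label{df:hol}
An object $K\in\E(X,R)$ is \emph{holonomic} if every point has a neighbourhood $W$ with a filtration $W=W_0\supset\dots\supset W_r=\emptyset$ by closed analytic subsets, such that each $W_i\setminus W_{i+1}$ is a cell on which $K$ is Stokes. We call such a filtration a \emph{cell decomposition} for $K$.
\end{df}

Over $W$, the object $K$ is then a finite extension of the push-forwards of Stokes objects extended by zero.

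\begin{lem}\label{lem:easy}
Holonomic objects are stable under $f^{-1}$, cones, direct summands and $\otimes$. They are also stable under restriction to a closed analytic subset or to its complement, followed by extension by zero.
\end{lem}

\begin{proof}
Take a cell decomposition for $K$ on $W$. Let $A$ be an irreducible analytic space with a map to $W$. A dense Zariski open subset of $A$ maps to one cell. Resolving the meromorphic lift to the corresponding $Z$, we obtain a resolution of $A$ with a normal crossing hypersurface along which the pull-back of $K$ is Stokes. The hypersurface can be enlarged at will. For finitely many holonomic objects we can use the same resolution.

By Lemma \ref{lem:det}, we may also assume that the union and the sum of their systems are good. On this resolution a tensor product is Stokes, a direct summand is Stokes by Lemma \ref{lem:hom}, and a cone is Stokes by Corollary \ref{cor:weak}. Thus, locally, each object in the statement is Stokes on a dense cell of every irreducible closed analytic subset. Noetherian induction gives a cell decomposition.
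\end{proof}

\subsection{Global cell decompositions}

\begin{lem}\label{lem:sing}
The set of points where a holonomic object $K$ is not smooth is a nowhere dense closed analytic subset.
\end{lem}

\begin{proof}
The claim is local, so we take a cell decomposition. Say that $K$ is regular at $x$ if near $x$ it is of the form $F\boxtimes R_{\{t\ge0\}}$. Regular germs are stable under cones, and under restriction to locally closed definable sets followed by extension by zero. Hence $K$ is regular at $x$ if and only if, on every cell, all its irregular values at the points above $x$ are zero. The non-regular locus $N$ is therefore the union of the images of the polar divisors. It is closed analytic and nowhere dense.

Outside $N$, the object $K$ is locally $L(K)\boxtimes R_{\{t\ge0\}}$, and $L(K)$ is locally constant on each cell. Take an analytic Whitney stratification with connected strata, compatible with $N$ and the cells. By local triviality, the locus outside $N$ where $L(K)$ is not locally constant is a union of strata. Thus the non-smooth locus is a closed union of strata of positive codimension.
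\end{proof}

\begin{prop}\label{prop:cells}
A holonomic object has a cell decomposition over every relatively compact open subset.
\end{prop}

\begin{proof}
Let $A$ be an irreducible closed analytic subset, and let $Y\to A$ be a resolution. The pull-back of $K$ to $Y$ is holonomic. By Lemma \ref{lem:sing}, there is a nowhere dense closed analytic subset of $A$, with inverse image $H$, such that $Y\setminus H$ embeds in $A$ and $K$ is smooth on $Y\setminus H$. The other hypotheses of Proposition \ref{prop:glob} follow from the proof of Lemma \ref{lem:easy}. So $K$ is Stokes on a dense cell of $A$. We conclude by Noetherian induction.
\end{proof}

\section{Functoriality properties}

\subsection{Statement}

The main step is the following generic statement.

\begin{prop}\label{prop:push}
Let $f:X\to Y$ be a proper surjective morphism of connected complex manifolds. Let $K$ be a Stokes object on a normal crossing pair $(X,D)$, extended by zero. Over any relatively compact open subset of $Y$, the object $f_!K$ is Stokes on a dense cell.
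\end{prop}

By Lemmas \ref{lem:tame} and \ref{lem:hom}, we may assume that $K$ has a tame model $F$. Put $G=f_!F\in\T(Y)$. We fix finitely many charts of $\Xh$, and on each chart finitely many generators $\ee(\Re a+h)$ for $F$, defined near the closure of the chart.

Let $D_J$ be the intersection of the components of $D$ indexed by $J$, with $D_\emptyset=X$. Let $D_J^\circ\subset D_J$ be the complement of the other components, and let $\Phi_J\subset\Xt$ be the open face over $D_J^\circ$. There is a dense Zariski open subset $U\subset Y$ over which all the maps $D_J\to Y$ are submersions. We measure tangent vectors of $D_J^\circ$ with a Hermitian metric on the logarithmic tangent bundle of $D_J$.

\subsection{Step 1: the microsupport}

Let $C_0$ be a constant. A \emph{critical triple} $(x,a,\eta)$ consists of a point $x\in D_J^\circ\cap f^{-1}(U)$, one of the listed branches $a$ having no pole at $x$, and a real covector $\eta$ at $f(x)$, such that
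\begin{equation}\label{eq:crit}
 |\eta(f_*v)-\Re da(v)|\le C_0|v|\qquad(v\in T_xD_J).
\end{equation}
We call $a(x)$ its \emph{critical value}.

\begin{lem}\label{lem:ss}
If $C_0$ is large, the following holds for any real analytic map $\beta:M\to U$ from a manifold. Every nonzero covector of $\MS(\beta^{-1}G)$ at $(w,t)$ is a multiple of $dt-\beta^*\eta$, for a critical triple $(x,a,\eta)$ over $\beta(w)$ with $|t-\Re a(x)|\le C_0$.
\end{lem}

\begin{proof}
Extend $F$ by zero to $\Xh\times\RR$. The space $\Xh\times_YM$ is a manifold, it is proper over $M$, and all its faces are submersive over $M$. We use proper base change and the estimate for proper push-forward \cite[Proposition 5.4.4]{KS}. They reduce the claim to determining which covectors pulled back from $M\times\RR$ can lie in the microsupport of a generator. A generator is the constant sheaf on
\[
 A=\{\rho_j>0,\ t\ge\varphi\},\qquad\varphi=\Re a+h.
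\]
If a set is defined by inequalities with independent differentials, the microsupport of its constant sheaf lies in the span of the differentials of the functions vanishing at the point. We work at a point of $\Phi_J$.

Suppose that $a=z^{-m}u$ has a pole there, with $m_j>0$ for some $j\in J$. The inequality $t\ge\varphi$ can be written
\begin{equation}\label{eq:psi}
 \psi:=|z^m|\,(t-h)-\Re\bigl(u\,e^{-i\sum m_l\theta_l}\bigr)\ge0.
\end{equation}
On the face we have $|z^m|=0$, and $u$ is independent of $\theta_j$. Hence $\partial\psi/\partial\theta_j\ne0$ wherever $\psi=0$. The vector $\partial/\partial\theta_j$ is tangent both to the face and to the fiber over $M\times\RR$. So a pulled back covector in the span of $d\psi$ and the $d\rho_l$ cannot involve $d\psi$. It then vanishes on the face, and is zero by submersivity.

Suppose that $a$ has no pole. Then $\varphi$ is $C^2$ at the point. A nonzero pulled back covector in the microsupport must agree on the face with a nonzero multiple of $dt-d\varphi$, and we must have $t=\varphi$. This means that $d(\varphi|_{\Phi_J})=f^*\eta$ for some $\eta$, and that the covector is a multiple of $dt-\beta^*\eta$. The function $h$ and its logarithmic derivatives are bounded, which gives the two inequalities.
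\end{proof}

\subsection{Step 2: critical values}\label{ss:step2}

\begin{lem}\label{lem:cv}
There are a modification $Y'\to Y$ and a normal crossing hypersurface $H'\subset Y'$, defining a cell $U'\subset U$, with the following property. Each $y\in Y'$ has a neighbourhood $V$, a monic polynomial $\chi\in\cO_{Y'}(*H')(V)[T]$ and a constant $C$, such that every critical value over $y'\in V\cap U'$ is within $C$ of a root of $\chi(y')$.
\end{lem}

\begin{proof}
Let $Z$ be a connected component of some $D_J$ meeting $f^{-1}(U)$, and let $d$ be its relative dimension. There are finitely many such $Z$, and it is enough to treat one. The irregular values without a pole along $Z$ restrict to a good system on $Z$.

Let $\omega$ be the pull-back of a local generator of the canonical bundle of $Y$, regarded as a logarithmic form on $Z$. It does not vanish over $U$. Principalize the ideal of its coefficients, and divide $da\wedge\omega$ by a local generator of that ideal. We obtain a vector valued meromorphic function $g_a$ whose norm is comparable to the logarithmic norm of $da$ along the fibers of $f$. A change of the representative of $a$ changes $g_a$ by a holomorphic function.

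Over $U$, the function $g_a$ is determined. Indeed, at a pole of $a=z^{-m}u$ we can choose coordinates for which the $z_j\partial_{z_j}$ are tangent to the fibers. All logarithmic derivatives of $a$ are multiples of $a$, and $z_j\partial_{z_j}a$ is $a$ times a unit if $m_j>0$. In particular, $|g_a|$ tends to infinity at the poles of $a$ over $U$.

By Lemma \ref{lem:det}, all $g_a$ become determined after a modification $Z_1\to Z$ which is an isomorphism over $U$. By the flattening theorem, we can choose $Y'$ so that the strict transform $Z'$ of $Z_1$ is flat over $Y'$. We choose $H'$ so that $U'\subset U$.

Fix $y\in Y'$. Near each point of the compact fiber $Z'_y$, pull back to $Z'$ the finite cover on which a given $g_a$ is determined, and take the closure of its part over $U'$. Near a point $w$ of this cover above $y$, either $|g_a|\to\infty$ or $g_a$ is bounded. In the first case, \eqref{eq:crit} shows that there are no critical triples nearby. So it is enough to treat finitely many small neighbourhoods $W$ of points $w$, on each of which $g_a$ is bounded. On such a $W$, the function $a$ is holomorphic over $U'$.

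The fiber of $W$ over $y$ has dimension at most $d$. We can therefore choose $W$ with a finite map $W\to V\times\Delta^d$ over $V$. For $y'\in V\cap U'$, the fiber $W_{y'}$ is a manifold of dimension $d$. So each of its connected components maps onto $\Delta^d$, and meets the inverse image $W_0$ of $V\times\{0\}$. The space $W_0$ is finite over $V$. Hence $a|_{W_0}$ satisfies a monic equation $\chi$ with coefficients in $\cO(*H')$. It remains to show that the oscillation of $a$ on the connected components of the $W_{y'}$ is uniformly bounded.

Suppose not. By continuity we may remove the boundary divisor of $Z$, and this does not disconnect the components. By curve selection and Hardt triviality, there is a definable family of paths $c_s$ $(0<s<\epsilon)$, each in one fiber and outside the boundary divisor, such that
\[
 |a(c_s(1))-a(c_s(0))|\longrightarrow\infty\qquad(s\to0).
\]
Along $c_s$, the absolute values and arguments of the boundary coordinates, and the real and imaginary parts of the other coordinates, have a uniformly bounded number of intervals of monotonicity. The minimum of each boundary coordinate $|z_j|$ on $c_s$ is a positive definable function of $s$, so it is at least a power of $s$. Hence the logarithmic length of $c_s$ is $O(\log(1/s))$. Since $g_a$ is bounded, the displayed difference is $O(\log(1/s))$. But a definable function tending to infinity grows at least like a positive power of $1/s$. This is a contradiction.
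\end{proof}

Fix $V$ and $\chi$. Apply Lemma \ref{lem:det} to the differences of the roots of $T\chi(T)$. We obtain a modification $V''\to V$ which is an isomorphism over $U'$, with normal crossing boundary $H''$.

\begin{lem}\label{lem:good}
At each $y''\in H''$ there is a good set $I$ such that, near $y''$, every critical value is within bounded distance of a value of an element of $I$.
\end{lem}

\begin{proof}
Split $T\chi(T)$ on a finite Galois normal germ over $(V'',y'')$. Each difference of roots is holomorphic or tends to infinity. Group together the roots whose differences are holomorphic, and replace each group by its mean. The means are permuted by the Galois group, and they are pairwise distinct at all nearby points outside $H''$. So they are unramified outside $H''$, and are defined on a Kummer cover. The reciprocal of a nonzero difference of means is holomorphic and has no zeros outside $H''$. Hence the means form a good set.
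\end{proof}

\subsection{Step 3: the Stokes decomposition}

We show that $G$ is Stokes at $y''$ with values in $I$, by verifying the hypotheses of Proposition \ref{prop:test} with $B=\emptyset$.

Near a point of $U'$ the critical values are bounded. By Lemma \ref{lem:ss}, $G$ is locally constant there for $|t|$ large, so it is smooth on $U'$. Near $y''$, Lemmas \ref{lem:ss} and \ref{lem:good} show that $G$ is locally constant on
\[
 \{(z,t)\mid|t-\Re b(z)|>C\text{ for all }b\in I\}
\]
for some $C$. Over a small sector at a point on no wall, this set contains the graph $t=\Re b-C-1$. The kernel of $q$ on that graph is a constant subspace, and it equals $F^\gamma_b$ for all the arcs in (b). So (b) holds.

Let $\delta$ be a curve at $y''$, with coordinate $\zeta$. We deduce (a) from Proposition \ref{prop:split}. Apply Lemma \ref{lem:ss} to the circles $|\zeta|=\mathrm{const}$. It is then enough to show that
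\begin{equation}\label{eq:min}
 \min_{b\in\delta^*I}\Bigl(|a(x)-b(\zeta)|+\bigl|(\delta^*\eta)(\partial)-\partial\Re b\bigr|\Bigr)
\end{equation}
is bounded for $\zeta$ near $0$ and for all critical triples $(x,a,\eta)$ over $\delta(\zeta)$.

Otherwise, \eqref{eq:min} tends to infinity along an arc $(x(s),\eta(s),\zeta(s))$ with $\zeta(s)\to0$, and with $J$ and $a$ fixed. Complexify $(x(s),\zeta(s))$. By Lemma \ref{lem:good}, there is a branch $b$ such that $a(x(s))-b(\zeta(s))$ is bounded for $s>0$. This difference is a convergent Puiseux series, so its image under $s\,d/ds$ is bounded too. The vectors $s\,x'(s)$ and $is\,x'(s)$ have bounded logarithmic norm. Substituting them in \eqref{eq:crit}, we find that the real covector $\delta^*\eta-\Re db$ is bounded on $s\zeta'(s)$ and on $is\zeta'(s)$. Since $s\zeta'(s)/\zeta(s)$ tends to a positive integer, this covector is bounded on $\partial=i\zeta$. So \eqref{eq:min} is bounded along the arc, a contradiction.

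Thus $G$ is Stokes on $(V'',H'')$. Every curve in $(Y',H')$ lifts to one of these local modifications. Proposition \ref{prop:glob} now shows that $G$ is Stokes on a cell with image $U'$. This proves Proposition \ref{prop:push}.\qed

\subsection{Proof of Theorem \ref{thm:main}}

\subsubsection{Push-forward}

We use induction on the dimension of the support of $K$. The claim is local on $Y$. By Proposition \ref{prop:cells} and Lemma \ref{lem:easy}, we may assume that $X$ is connected and that $K$ is a Stokes object on $(X,D)$, extended by zero.

Removing a nowhere dense analytic subset from $X\setminus D$ changes $K$ by a holonomic object with smaller support. So we may enlarge $D$ and replace $X$ by a modification. In this way we may assume that $f$ factors through a resolution $Y_0$ of $f(X)$. By Proposition \ref{prop:push}, the push-forward to $Y_0$ is Stokes on a dense cell. We shrink this to a cell $S$ of $Y$. The restriction of $f_!K$ to $S$, extended by zero, is holonomic. Its restriction to $f(X)\setminus S$ is the push-forward of a holonomic object with smaller support. This proves (1).

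\subsubsection{Dual}

Duality commutes with proper push-forward. By (1), it is enough to treat a Stokes object $K$ on $(X,D)$, extended by zero. Let $n=\dim X$, and let $\widehat K$ be the extension by zero to $\Xh$. Then $\DD K$ is the push-forward of $\DD\widehat K$.

Near a point of $\Xt$, the object $\widehat K$ is a sum of objects $P_a\otimes R_A$. Here $A=\{\rho_j>0,\ \psi\ge0\}$, where $\psi$ is given by \eqref{eq:psi} with $h=0$ if $a\ne0$, and $\psi=t$ if $a=0$. The defining functions have independent differentials, as in the proof of Lemma \ref{lem:ss}. So the Verdier dual of $R_A$ is $R_{A'}[2n+1]$, where $A'=\{\rho_j\ge0,\ \psi>0\}$.

Over a face $\Phi_J$ along which $a$ has a pole, $A'$ is independent of $t$ and contributes zero. Over any other face it is $\{t>\Re a\}$ and contributes $P_a^\vee\otimes\ee(-a|_{D_J})[2n]$. The closure of $\Phi_J$ is a torus bundle over the real blow up of $D_J$. Locally on the base, cut the torus into finitely many small cells. We see that $\DD K|_{D_J^\circ}$ is generated on sectors by the $\ee(-a|_{D_J})$, where $a$ has no pole along $D_J$. These values form a good system. By Corollary \ref{cor:weak}, $\DD K$ is Stokes on each $D_J^\circ$, and hence holonomic.

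\subsubsection{The other functors}

The remaining claims follow from Lemma \ref{lem:easy} and \eqref{eq:adj}. Compatibility with change of rings holds already in $\E$, and change of rings clearly preserves holonomic objects.\qed

\subsection{Proof of Theorem \ref{thm:perv} and Corollary \ref{cor:D}}

Let $R$ be noetherian of finite global dimension. Let $i_A:A\to X$ be the inclusion of an irreducible closed analytic subset of an open set. By Theorem \ref{thm:main}, both $i_A^{-1}K$ and $i_A^!K$ are Stokes on a dense cell of $A$, so they have generic stalks. We say that $K\in{}^p\Eh^{\le0}$ if, for every $A$, the generic stalk of $i_A^{-1}K$ lies in degrees $\le-\dim A$. We say that $K\in{}^p\Eh^{\ge0}$ if, for every $A$, that of $i_A^!K$ lies in degrees $\ge-\dim A$.

Stokes objects are smooth, so these conditions can be checked on one cell decomposition for which both restrictions are Stokes. Truncations of perfect complexes are perfect. Hence the ordinary truncation functors preserve Stokes objects, and give a $t$-structure on those with values in a given system. The vanishing of morphisms from ${}^p\Eh^{\le0}$ to ${}^p\Eh^{\ge1}$ follows cell by cell.

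The truncation triangles are obtained as in \cite[1.4.10]{BBD}, by induction on the dimension $d$ of the support. Let $j$ be the inclusion of the union of the $d$-dimensional cells in the support, shrunk so as to be open in it, and let $i$ be the inclusion of the complement. Set
\[
 K_1=\fib\bigl(K\to j_*\tau_{>-d}\,j^{-1}K\bigr),\qquad
 {}^p\tau_{\le0}K=\fib\bigl(K_1\to i_*\,{}^p\tau_{>0}\,i^{-1}K_1\bigr).
\]
These objects are holonomic by Theorem \ref{thm:main}. By uniqueness, the truncations glue over an exhaustion of $X$. This proves Theorem \ref{thm:perv}.

Holonomic $\cD$-modules have good filtrations \cite{Ma}. By \cite[\S9]{DK-RH}, the functor $\DR^{\E}$ therefore takes their proper push-forward, pull-back, dual, external product and localization to $f_!$, a shift of $f^!$, $\DD$, the external product and $j_*j^{-1}$. Theorem \ref{thm:main} gives the first claim of Corollary \ref{cor:D}. If $R\subset\CC$, then $\CC$ is flat over $R$, so $\otimes_R\CC$ is exact for the perverse $t$-structures. The functor $\DR^{\E}$ is exact as well \cite{DK-P}. Hence, if $K$ is an $R$-Betti structure of $\cM$, then ${}^pH^i(K)$ is one of $H^i(\cM)$.\qed

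\subsection{The algebraic case}\label{ss:alg}

Let $X$ be a smooth complex algebraic variety. Choose a smooth completion $j:X\to\overline X$, and define $\Eh^{\mathrm{alg}}(X,R)$ as the category of objects of $\Eh(\overline X,R)$ which vanish on the boundary. Any two completions are dominated by a third, so Theorem \ref{thm:main} shows that this category does not depend on $\overline X$.

\begin{cor}
For any commutative ring $R$, the categories $\Eh^{\mathrm{alg}}(X,R)$ are stable under $\DD$, $\otimes$ and $\mathcal Hom$, and under $f^{-1}$, $f^!$, $f_!$ and $f_*$ for all algebraic morphisms $f$. They contain $\ee(g)$ for every regular function $g$. In particular, on affine spaces they are stable under the Fourier--Laplace transform.
\end{cor}

\begin{proof}
Extend $f$ to a morphism $\overline f$ of completions. Then $f_!=\overline f_!$ and $f^{-1}=j_!j^{-1}\overline f^{-1}$. The dual on $X$ is $j_!j^{-1}\DD$, and the other functors are given by \eqref{eq:adj}. So the first claim follows from Theorem \ref{thm:main}. The object $\ee(g)$ is Stokes on any normal crossing completion on which $g$ extends to a morphism to $\mathbb P^1$.
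\end{proof}

\end{document}
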